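# The Seiberg–Witten invariants of lens spaces from one eigenvalue crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicolaescu proved that the Seiberg–Witten invariant of a lens space is its Milnor–Turaev torsion plus a constant given by the Casson–Walker invariant. We give a short proof for all lens spaces. The odd signature operator of $S^3$ is the midpoint of a segment of operators, and each end of the segment is two copies of the Dirac operator. Exactly one eigenvalue crosses zero along it. This gives two linear equations whose solution is the theorem. No index theorem, adiabatic limit or computation of a spectrum is needed.

## 1. Statement and background

Let $p\ge2$ and let $q$ be coprime to $p$. The group $\mu_p$ of $p$-th roots of unity acts freely on the unit sphere $S^3\subset\mathbb C^2$ by
$$\gamma_\zeta(z,w)=(\zeta z,\zeta^q w).$$
Orient $S^3$ as the boundary of the ball, and give $L=L(p,q)=S^3/\mu_p$ the round metric.

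The Seiberg–Witten invariant of a spin$^c$ structure $\sigma$ on a rational homology sphere is a signed count of irreducible monopoles plus the correction
$$\tfrac12\eta(D_\sigma)+\tfrac18\eta_{\rm sign}.$$
The sum is independent of the metric [Ch, Li]. Here $D_\sigma$ is the Dirac operator for the flat connection on $\det\sigma$. As in [N1], the volume form acts on spinors by $-1$. The number $\eta_{\rm sign}$ is the eta invariant of the odd signature operator. After identifying $\Omega^2$ with $\Omega^1$ by the Hodge star, that operator is
$$B(f,\alpha)=(d^*\alpha,\ df+*d\alpha)\qquad\text{on }\Omega^0\oplus\Omega^1 .$$

Since $L$ has positive scalar curvature, the Weitzenböck formula excludes harmonic spinors and irreducible monopoles. Hence
$$\mathbf{sw}(\sigma)=\tfrac12\eta(D_\sigma)+\tfrac18\eta_{\rm sign}. \tag{1}$$

Let $\ell\to L$ be the flat line bundle whose sections are the functions on $S^3$ with $f\circ\gamma_\zeta=\zeta f$. Its Chern class $t$ generates $H^2(L;\mathbb Z)$, which we write multiplicatively. The spin$^c$ structures on $L$ are $\sigma_j=\sigma_0\otimes\ell^j$ for $j\in\mathbb Z/p$, with $\sigma_0$ specified in §2. In $\mathbb R[t]/(t^p-1)$ put
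$$\mathbf{SW}=\sum_j\mathbf{sw}(\sigma_j)\,t^j,\qquad \nu=1+t+\dots+t^{p-1}.$$
The Dedekind sum is
$$s(q,p)=\sum_{k\bmod p}((k/p))\,((qk/p)),$$
where $((y))=y-\lfloor y\rfloor-\frac12$ for $y\notin\mathbb Z$, and $((y))=0$ for $y\in\mathbb Z$.

**Theorem.** *For every lens space $L(p,q)$:*

*(a)* $\displaystyle\sum_\sigma\mathbf{sw}(\sigma)=-\frac p2\,s(q,p)$;

*(b)* $(1-t)(1-t^q)\,\mathbf{SW}=1-\nu/p$.

The right side of (a) is the Casson–Walker invariant $CW(L)$ [W]. We use the normalization and sign of [N1, §3.1], where $CW(\Sigma(2,3,5))=1$.

Up to a power of $t$, the Milnor–Turaev torsion of $L$ is the unique element $\tau$ with coefficient sum zero and $(1-t)(1-t^q)\tau=1-\nu/p$ [M, T]. So the theorem says
$$\mathbf{SW}=\tau+\frac{CW(L)}p\,\nu .$$

### Earlier proofs

The theorem is due to Nicolaescu. In [N1], part (a) is Theorem 3.2, and part (b) is Proposition 3.3 under the assumption $\gcd(p,q-1)=1$. The journal version [N2] covers all lens spaces. The argument uses eta invariants of Seifert fibrations and identities for Dedekind–Rademacher sums. The extension to all rational homology spheres [N3] uses surgery formulas and takes the lens space case as an input.

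The shortest known route goes through the equivariant eta invariants of $S^3$, given in (7) below. Those two formulas are classical, and they contain the whole difficulty. They have been obtained in the following ways.

* **By the equivariant index theorem for manifolds with boundary** ([APS, II, Prop. 2.12], [Do]). Ozsváth and Szabó use this method for lens spaces in [OS1].
* **By finding every eigenspace as a representation and summing the eta series.** For the Dirac operator see [Bä, CM, De]. The signature operator requires a second such calculation.
* **By reduction theorems.** Goette reduces from homogeneous spaces to flat tori [Go, §2.3]. Jayasinghe, Taylor and Yu reduce to Dolbeault cohomology on the cone [JTY].

### What is new

The new part is a derivation of both formulas in (7) at once, with none of these tools. We never evaluate an eta series or a fixed point contribution. We compare the Dirac and signature operators with each other in two ways, and the two comparisons determine both invariants. The only spectral information needed is the kernel of one family of operators, which Bochner's formula supplies.

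The principle that equivariant eta invariants of a free action change only through spectral flow is classical [APS, Do]. Goette uses it to pass to operators that are easier to compute with [Go, §2.3]. We prove the case we need in Lemma 3. I have not found the resulting pair of equations (6) used in the literature to determine the invariants.

Besides (1) and Bochner's formula, the proof uses two general facts.

* Eta functions of Dirac-type operators on closed 3-manifolds are regular at $0$ [APS, III].
* For a smooth compact family of Laplace-type operators on a closed manifold, the heat kernels depend smoothly on the parameter and satisfy Duhamel's formula. Away from the diagonal, they and their derivatives tend to zero uniformly as time tends to zero [BGV, Ch. 2].

The proof occupies §§2–4. Section 5 is a supplement that recovers the other results of [N1]: an algorithm for $\mathbf{sw}$ and the value of the Frøyshov invariant.

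## 2. Two frames on the sphere

Identify $(z,w)\in S^3$ with $x=\begin{pmatrix}z&w\\-\bar w&\bar z\end{pmatrix}\in SU(2)$. Put
$$E_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad E_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E_3=E_1E_2,$$
so that $E_k^2=E_1E_2E_3=-1$. The sphere has two positively oriented orthonormal frames,
$$e_k^+(x)=E_kx,\qquad e_k^-(x)=xE_k .$$
They consist of Killing fields and satisfy $[e_1^\pm,e_2^\pm]=\mp2e_3^\pm$ and its cyclic permutations. In either frame, $\nabla_{e_k}e_l=\frac12[e_k,e_l]$.

In the frame $e^\pm$, a spinor is a function $\psi^\pm:S^3\to\mathbb C^2$, and Clifford multiplication by $e_k^\pm$ is $E_k$. The two descriptions are related by $\psi^+=x\psi^-$. The spin connection is $\nabla_{e_k^\pm}=e_k^\pm\mp\frac12E_k$, so the Dirac operator is
$$D=\sum_kE_k\,e_k^\pm\ \pm\ \tfrac32 . \tag{2}$$

We take differential forms with complex coefficients. In either frame, identify $(f,\alpha)\in\Omega^0\oplus\Omega^1$ with the matrix-valued function
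$$\varphi=f+\sum_k\alpha_kE_k:\ S^3\to M_2(\mathbb C),\qquad \alpha_k=\alpha(e_k^\pm).$$
The two columns of $\varphi$ may be viewed as spinors. Define
$$K(f,\alpha)=\left(\tfrac32f,\ -\tfrac12\alpha\right),\qquad B_u=B+uK\quad(-1\le u\le1).$$
These operators do not depend on the frame.

**Lemma 1.** *In the frame $e^\pm$, the operator $B_{\pm1}$ acts on each column of $\varphi$ as $D$.*

*Proof.* Drop the superscript on $e_k$. We have $d^*\alpha=-\sum e_k\alpha_k$ and
$$(*d\alpha)_3=d\alpha(e_1,e_2)=e_1\alpha_2-e_2\alpha_1\pm2\alpha_3,$$
and cyclically. Multiplying out gives
$$\sum_kE_k\,e_k\varphi=-\sum_ke_k\alpha_k+\sum_k(e_kf)E_k+\sum_{\rm cyclic}(e_1\alpha_2-e_2\alpha_1)E_3 .$$
This matrix corresponds to $B(f,\alpha)\mp(0,2\alpha)$. Adding $\pm\frac32(f,\alpha)$ gives $(B\pm K)(f,\alpha)$. ∎

**The group action.** We have $\gamma_\zeta(x)=a_+xa_-^{-1}$, where
$$a_+=\begin{pmatrix}\zeta^{q+1}&0\\0&1\end{pmatrix},\qquad a_-=\begin{pmatrix}\zeta^q&0\\0&\zeta\end{pmatrix}.$$
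In the frame $e^\pm$, the differential of $\gamma_\zeta$ is conjugation by $a_\pm$. So pullback of forms is
$$(T_\zeta\varphi)(x)=a_\pm^{-1}\,\varphi(\gamma_\zeta x)\,a_\pm . \tag{3}$$
It commutes with $B$ and $K$. On spinors define
$$(T_\zeta\psi^\pm)(x)=a_\pm^{-1}\,\psi^\pm(\gamma_\zeta x). \tag{4}$$
The two signs define the same operator, because $a_+^{-1}\gamma_\zeta(x)=xa_-^{-1}$.

The action (4) of $\mu_p$ is unitary and preserves Clifford multiplication and the spin connection. It therefore defines a spin$^c$ structure $\sigma_0$ on $L$, with flat determinant connection. The spinors of $\sigma_j$ are those with $T_\zeta\psi=\zeta^j\psi$ for all $\zeta$.

For $P=D$ or $P=B_u$, let $\eta_\zeta(P)$ be the value at $s=0$ of the continuation of
$$\sum_{\lambda\ne0}\operatorname{sgn}(\lambda)\,|\lambda|^{-s}\operatorname{tr}\big(T_\zeta\mid\ker(P-\lambda)\big).$$
Decomposing the eigenspaces into characters of $\mu_p$ gives
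$$\eta_\zeta(D)=\sum_j\eta(D_{\sigma_j})\,\zeta^j,\qquad \eta_{\rm sign}=\frac1p\sum_{\zeta\in\mu_p}\eta_\zeta(B). \tag{5}$$

## 3. One eigenvalue crosses zero

The self-adjoint operator $B_u$ acts on the constant functions by $3u/2$. Let $V$ be their orthogonal complement in $\Omega^0\oplus\Omega^1$. It is preserved by $B$, $K$ and $T_\zeta$.

**Lemma 2.** *For $|u|\le1$, the operator $B_u$ has no kernel on $V$.*

*Proof.* The equation $B_u(f,\alpha)=0$ reads
$$d^*\alpha=-\tfrac{3u}2f,\qquad df+*d\alpha=\tfrac u2\alpha .$$
Applying $d^*$ to the second equation gives $\Delta f=-\frac34u^2f$. Since $\Delta\ge0$, the function $f$ is constant. As $(f,\alpha)\in V$, we get $f=0$.

Now $d^*\alpha=0$ and $*d\alpha=\frac u2\alpha$, so $\Delta\alpha=\frac14u^2\alpha$. Bochner's formula on $S^3$ gives $\Delta=\nabla^*\nabla+2\ge2$ on 1-forms. Hence $\alpha=0$. ∎

**Lemma 3.** *If $\zeta\ne1$, then $\eta_\zeta(B_{\pm1})=\eta_\zeta(B)\pm1$.*

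*Proof.* For $r>0$ put
$$h(u,r)=\operatorname{Tr}\big(T_\zeta B_ue^{-r^2B_u^2}\big),\qquad k(u,r)=r\operatorname{Tr}\big(T_\zeta Ke^{-r^2B_u^2}\big).$$
These traces involve the heat kernel and its first derivatives only at the pairs $(\gamma_\zeta x,x)$. Since $\gamma_\zeta$ has no fixed point, these pairs stay away from the diagonal. So $h$ and $k$ tend to $0$ as $r\to0$, uniformly in $u$. The identity
$$\operatorname{sgn}(\lambda)|\lambda|^{-s}=\frac2{\Gamma(\frac{s+1}2)}\int_0^\infty r^s\lambda e^{-r^2\lambda^2}\,dr$$
then gives
$$\eta_\zeta(B_u)=\frac2{\sqrt\pi}\int_0^\infty h(u,r)\,dr .$$

By Duhamel's formula and cyclicity of the trace,
$$\partial_uh=\operatorname{Tr}\big(T_\zeta K(1-2r^2B_u^2)e^{-r^2B_u^2}\big)=\partial_rk .$$
Integrating in $u$ and $r$, we obtain
$$\eta_\zeta(B_{\pm1})-\eta_\zeta(B)=\frac2{\sqrt\pi}\lim_{r\to\infty}\int_0^{\pm1}k(u,r)\,du .$$

By Lemma 2 and compactness of $[-1,1]$, there is $\delta>0$ with $B_u^2\ge\delta$ on $V$ for all $u$. For $r\ge1$, the contribution of $V$ to $k$ is therefore at most $\frac32re^{-(r^2-1)\delta}\operatorname{Tr}e^{-B_u^2}$ in absolute value. This tends to $0$ uniformly in $u$. The constants, which $T_\zeta$ fixes, contribute
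$$\frac2{\sqrt\pi}\int_0^{\pm1}\frac{3r}2\,e^{-(3ru/2)^2}\,du\ \longrightarrow\ \pm1 .\qquad∎$$

## 4. Proof of the theorem

Compare (3) with (4). On the two columns of $\varphi$, the action on forms is the action on spinors multiplied by the two diagonal entries of $a_\pm$. Lemma 1 therefore gives
$$\eta_\zeta(B_{\pm1})=\operatorname{tr}(a_\pm)\,\eta_\zeta(D).$$
For $\zeta\neq1$, Lemma 3 now reads
$$\boxed{\ \begin{aligned}(1+\zeta^{q+1})\,\eta_\zeta(D)&=\eta_\zeta(B)+1,\\ (\zeta+\zeta^q)\,\eta_\zeta(D)&=\eta_\zeta(B)-1.\end{aligned}\ } \tag{6}$$
Subtracting and adding, we find
$$\eta_\zeta(D)=\frac2{(1-\zeta)(1-\zeta^q)},\qquad \eta_\zeta(B)=\frac{(1+\zeta)(1+\zeta^q)}{(1-\zeta)(1-\zeta^q)}. \tag{7}$$

For $\zeta=1$ both invariants vanish. Indeed, the orientation-reversing isometry $\iota(x)=x^{-1}$ takes $e_k^+$ to $-e_k^-$, so by (2) the operator $D$ is conjugate to $-D$. Also, $(f,\alpha)\mapsto(-\iota^*f,\iota^*\alpha)$ anticommutes with $B$.

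**Part (b).** It suffices to check the identity at each $t=\zeta\in\mu_p$. At $\zeta=1$ both sides are $0$. At $\zeta\ne1$ we have $\nu(\zeta)=0$, so (1), (5) and (7) give
$$\mathbf{SW}(\zeta)=\tfrac12\eta_\zeta(D)=\frac1{(1-\zeta)(1-\zeta^q)} .$$

**Part (a).** Let $S(\zeta)=\sum_{k\bmod p}((k/p))\zeta^k$. Then $S(1)=0$. For $\zeta\ne1$, the identity $\sum_{k=0}^{p-1}k\zeta^k=p/(\zeta-1)$ gives
$$S(\zeta)=-\frac12\cdot\frac{1+\zeta}{1-\zeta}.$$
Hence $\eta_\zeta(B)=4S(\zeta)S(\zeta^q)$ for every $\zeta\in\mu_p$. Averaging over $\zeta$,
$$\eta_{\rm sign}=4\sum_{k+ql\equiv0\ (p)}((k/p))\,((l/p))=-4s(q,p).$$
By (1) and (5),
$$\sum_\sigma\mathbf{sw}(\sigma)=\tfrac12\eta_1(D)+\tfrac p8\,\eta_{\rm sign}=-\tfrac p2\,s(q,p).\qquad∎$$

## 5. Supplement: an algorithm and the Frøyshov invariant

Nothing in this section is needed for the theorem, and I claim no novelty for its arithmetic. The recursion (9) is, up to normalization, the Ozsváth–Szabó recursion for correction terms [OS2]; see also [JRW]. The Heegaard Floer analogue of the corollary is known; see [Né]. The residue argument is a classical way to prove Dedekind reciprocity [RG].

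For coprime $p\ge1$, $q\ge0$ and an integer $m$, put
$$\Phi_{p,q}(m)=\frac1p\sum_{\zeta\in\mu_p\setminus\{1\}}\frac{8\zeta^{m+1}+(1+\zeta)(1+\zeta^q)}{(1-\zeta)(1-\zeta^q)} .$$
In particular $\Phi_{1,q}=0$. By (1), (5) and (7),
$$8\,\mathbf{sw}(\sigma_{-m-1})=\Phi_{p,q}(m). \tag{8}$$

**Lemma 4.** *Let $p,q\ge1$ be coprime, let $0\le m<p$, and put $c=2m+1-p-q$. Then*
$$\Phi_{p,q}(m)+\Phi_{q,p}(m)=1-\frac{c^2}{pq}.$$

*Proof.* Sum the residues of
$$\omega=\frac{16z^{m+1}+(z+1)(z^p+1)(z^q+1)}{2(z-1)(z^p-1)(z^q-1)}\,\frac{dz}z .$$
The nontrivial $p$-th and $q$-th roots of unity contribute $\Phi_{p,q}(m)$ and $\Phi_{q,p}(m)$. The points $0$ and $\infty$ contribute $-\frac12$ each.

Near $z=1$ put $z=e^{2y}$ and $N=1+p^2+q^2$. Then
$$\omega=\frac{2e^{cy}+\cosh y\cosh py\cosh qy}{\sinh y\,\sinh py\,\sinh qy}\,dy=\frac{3+2cy+(c^2+N/2)y^2+\cdots}{pq\,y^3\,(1+Ny^2/6+\cdots)}\,dy .$$
The residue there is $c^2/(pq)$. ∎

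Since $\Phi_{p,q}(m)$ depends only on $q$ and $m$ modulo $p$, Lemma 4 computes each $\mathbf{sw}(\sigma)$ by Euclid's algorithm.

Now let $0<q<p$, and expand
$$p/q=b_1-1/(b_2-\cdots-1/b_n),\qquad b_k\ge2.$$
Let $Q$ be the positive definite tridiagonal matrix with diagonal $b_1,\dots,b_n$ and adjacent entries $-1$. The lens space $L$ bounds the Hirzebruch–Jung plumbing, whose intersection form is $-Q$. Call $\xi\in\mathbb Z^n$ *characteristic* if $\xi_k\equiv b_k\pmod 2$ for all $k$, and put
$$\Theta_{p,q}=\max_{\xi\text{ characteristic}}\big(n-\xi\cdot Q^{-1}\xi\big).$$

We use Frøyshov's invariant [Fr] in the normalization of [N1, §2.1]:
$$\mathbf{Froy}(Y)=\max_\sigma\ \inf\big(8\kappa+4\eta(D_\sigma)+\eta_{\rm sign}\big).$$
The infimum is over nondegenerate choices of metric and perturbation. The integer $\kappa\ge0$ vanishes when there are no irreducible monopoles.

Frøyshov's theorem states that if a smooth negative definite 4-manifold $X$ bounds the rational homology sphere $Y$, then $b_2(X)+\xi^2\le\mathbf{Froy}(Y)$ for every characteristic covector $\xi$ of its intersection form.

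**Corollary.** $\displaystyle\mathbf{Froy}(L(p,q))=\max_{0\le m<p}\Phi_{p,q}(m)=\Theta_{p,q}.$

The first equality is [N1, Theorem 2.3], with (8) in place of the Dedekind–Rademacher expressions given there for the same numbers. The equality with $\Theta_{p,q}$ is Conjecture 2 of [N1].

*Proof.* Frøyshov's theorem and the round metric give
$$\Theta_{p,q}\le\mathbf{Froy}(L)\le\max_m\Phi_{p,q}(m).$$
It therefore suffices to find, for each $0\le m<p$, a characteristic $\xi$ with
$$n-\xi\cdot Q^{-1}\xi=\Phi_{p,q}(m),\qquad (Q^{-1}\xi)_1=c/p,$$
where $c=2m+1-p-q$. We use induction on $n$. The base is the empty chain, with $(p,q,m)=(1,0,0)$, $c=0$ and $\Phi=0$. Entries of empty vectors and matrices are read as $0$.

Write $p=b_1q-q'$ with $0\le q'<q$. Choose $0\le m'<q$ with $m'\equiv m+q'\pmod q$. For $\zeta\in\mu_q$ we have $\zeta^{q'}=\zeta^{-p}$. Multiplying the numerator and denominator of each summand by $\zeta^p$ shows that $\Phi_{q,q'}(m')=-\Phi_{q,p}(m)$. Lemma 4 becomes
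$$\Phi_{p,q}(m)=\Phi_{q,q'}(m')+1-\frac{c^2}{pq}. \tag{9}$$

Let $Q'$, $\xi'$ and $c'=2m'+1-q-q'$ be the data for $(q,q',m')$. Put
$$\xi_1=\frac{c-c'}q=2\,\frac{m+q'-m'}q-b_1 .$$
Then $\xi=(\xi_1,\xi')$ is characteristic.

Let $v=Q^{-1}\xi$. We have $(Q'^{-1})_{11}=q'/q$ and $(Q'^{-1}\xi')_1=c'/q$. Eliminating $v_2,\dots,v_n$ from $Qv=\xi$ gives
$$\Big(b_1-\frac{q'}q\Big)v_1=\xi_1+\frac{c'}q=\frac cq,$$
so $v_1=c/p$. The same elimination gives
$$\xi\cdot v=\xi'\cdot Q'^{-1}\xi'+\Big(\xi_1+\frac{c'}q\Big)v_1=\xi'\cdot Q'^{-1}\xi'+\frac{c^2}{pq}.$$
Together with (9), this completes the induction. ∎
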